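\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Num}{\mathrm{Num}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\IK}{\mathrm{I}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[More than 12 rational curves on Enriques surfaces]{Enriques surfaces with more than 12 rational curves of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a polarized Enriques surface of degree greater than $7d^2$, of any type and in any characteristic. We show that $Y$ carries at most 12 rational curves of degree at most $d$, with three explicit exceptions: 13 curves on a surface of type VII, up to 15 curves arranged like the edges of the Petersen graph, and fibre components of a quasi-elliptic fibration. All three occur, and the constant $7$ is optimal. This gives the best constant in the degree threshold for the bound 12 in every characteristic.
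\end{abstract}

\maketitle

\section{Introduction}

An Enriques surface usually contains infinitely many rational curves, but few of them can have small degree. Let $Y$ be an Enriques surface over an algebraically closed field $k$ of characteristic $p\geq0$, and let $H$ be an ample divisor. For $d\in\NN$ put
\[
\Gamma=\{\text{rational curves } C\subset Y \text{ with } C.H\leq d\},\qquad S_d=\#\Gamma .
\]
The curves are irreducible and may be singular. We identify $\Gamma$ with its dual graph.

Rams and Sch\"utt \cite[Theorem 1.1]{RS} proved that $S_d\leq12$ if $H$ is very ample, $H^2>12d^2$ and the K3 cover of $Y$ is smooth. The last condition excludes classical and supersingular surfaces in characteristic $2$. For $p\neq2,5$ and $d\geq2$ they also found 13 curves with $H^2=12d^2-2$ on Kond\=o's surface of type VII. We know of no later improvement.

Our main result removes the condition on the K3 cover and lists every failure of the bound down to $7d^2$. Write $\cL$ for the line graph of the Petersen graph (15 vertices) and $\cT$ for the graph of the truncated tetrahedron (12 vertices).

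\begin{theo}\label{thm}
Let $Y$ be any Enriques surface and let $H$ be ample with $H^2>7d^2$. Then $S_d\leq12$, unless one of the following holds.
\begin{enumerate}
\item[(a)] $Y$ is of type {\rm VII}, and $\Gamma$ consists of $\cT$ and an isolated vertex. Here $S_d=13$ and $H^2\leq12d^2-2$.
\item[(b)] $\Gamma$ is an induced subgraph of $\cL$. Here $S_d\leq15$ and $H^2\leq\frac{15}2d^2$.
\item[(c)] $p=2$, $Y$ is classical or supersingular, and $\Gamma$ lies in the fibres of one quasi-elliptic fibration $|F|$. If $H.F\leq d$, then $S_d=\infty$. Otherwise $S_d\leq18$, and $S_d\leq17$ if $Y$ is supersingular.
\end{enumerate}
In {\rm(a)} and {\rm(b)} all curves of $\Gamma$ are smooth.
\end{theo}

\begin{cor}\label{cor}
Outside case {\rm(c)}, we have $S_d\leq12$ whenever $H^2\geq12d^2$. If moreover $Y$ is not of type {\rm VII}, then $H^2>\frac{15}2d^2$ suffices. The latter bound applies to all Enriques surfaces for $p=5$, and to all those with smooth K3 cover for $p=2$.
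\end{cor}

As in \cite{RS} and its predecessors for K3 surfaces \cite{Deg,RS24}, we combine the Hodge index theorem with genus one fibrations. Two further arguments make the larger range accessible. An eigenvalue estimate produces a triangle in $\Gamma$, and Nikulin's root invariant \cite{Nik} shows that a triangle forces all longer induced cycles to have even intersection numbers. When the K3 cover is not smooth, this parity holds automatically, so all Enriques surfaces can then be treated together.

The bounds are sharp in the following sense.

\begin{prop}\label{prop}
There are very ample divisors $H$ with the following properties.
\begin{enumerate}
\item[(i)] $H^2=12d^2-2$ and $S_d=13$, for every $d\geq2$ and every surface of type {\rm VII}. Such surfaces exist whenever $p\neq5$.
\item[(ii)] $H^2=\frac{15}2d^2$ and $S_d=15$, for every even $d$ and every $p$, on a surface with smooth K3 cover.
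\item[(iii)] $H^2$ is arbitrarily large and $S_d=18$, resp.\ $17$, for every $d\geq3$, on a classical, resp.\ supersingular, surface in characteristic $2$.
\item[(iv)] $H^2/d^2$ is arbitrarily close to $7$, $S_d\geq13$, and none of {\rm(a)--(c)} holds, for every $p\neq2$ and suitable $d$.
\end{enumerate}
\end{prop}

For $p\neq2$, part (i) is \cite[Proposition 11.1]{RS}. We do not determine the maximum of $S_d$ for $H^2\leq7d^2$.

\section{Set-up}\label{s:setup}

A \emph{divisor of Kodaira type} is an irreducible curve of square $0$, or an extended Dynkin diagram of $(-2)$-curves with its usual multiplicities. We use the following standard facts, see \cite{BM} and \cite[Chapter 2 and Theorem 4.10.3]{CDL}.

\begin{enumerate}
\item[(E1)] $\Num(Y)$ is even unimodular of signature $(1,9)$.
\item[(E2)] A divisor of Kodaira type is a simple fibre or a half-pencil of a genus one fibration $|2E|$, where $E$ is primitive in $\Num(Y)$. A fibration has at most two half-pencils, and only one if $Y$ is supersingular.
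\item[(E3)] If the K3 cover is smooth, then all genus one fibrations are elliptic and all singular half-pencils are multiplicative. Otherwise all singular half-pencils are additive.
\item[(E4)] The Euler numbers of the singular fibres of an elliptic fibration add up to at most $12$. A quasi-elliptic fibration has only additive fibres.
\item[(E5)] An ample divisor $H$ is very ample if and only if $H.E\geq3$ for all half-pencils $E$ (cf.\ \cite[Criterion 2.1]{RS}).
\end{enumerate}

The graph $\cL$ has vertices $z_i,B_i,C_i$ with $i\in\ZZ/5$. The $z_i$ and the $C_i$ form two pentagons, and
\begin{equation}\label{eq:L}
B_i \text{ is joined to } z_{2i},\ z_{2i+1},\ C_i,\ C_{i+1}.
\end{equation}
Each vertex has $4,8,2$ vertices at distance $1,2,3$. Vertices at mutual distance $3$ form five \emph{triples}. Deleting a triple leaves $\cT$, the trivalent graph made of four triangles, any two of which are joined by one edge.

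The graph of type VII arises from $\cL$ by adding one vertex for each triple. It is joined by double edges to the members of that triple and to the other four new vertices. If $Y$ contains twenty $(-2)$-curves with this graph, then it contains no others by Vinberg's criterion, and $Y$ is said to be \emph{of type} VII \cite{Kondo,KK}. Such surfaces with smooth K3 cover exist exactly for $p\neq2,5$ \cite[Main Theorem]{Martin}. For $p=2$ there are classical and supersingular ones \cite{KK}.

\section{Basics}

Fix a genus one fibration $|2E|$. We identify $E^\perp/\ZZ E$ with the positive definite lattice $E_8$, using the form $\langle x,y\rangle=-x.y$. A reducible fibre with $n$ components spans a root lattice of rank $n-1$, which we call the \emph{rank} of the fibre. The orthogonal sum $R$ of these lattices embeds into $E_8$. If $R$ has rank $8$, then by \cite{Dynkin} it is one of
\begin{equation}\label{eq:list}
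\begin{gathered}
E_8,\ D_8,\ A_8,\ E_7+A_1,\ E_6+A_2,\ D_5+A_3,\ 2D_4,\ 2A_4,\ A_7+A_1,\\
A_5+A_2+A_1,\ 2A_3+2A_1,\ D_6+2A_1,\ D_4+4A_1,\ 4A_2,\ 8A_1 .
\end{gathered}
\end{equation}

\begin{lemm}\label{lem:vertical}
If $\Gamma$ lies in the fibres of a genus one fibration, then $S_d\leq12$ or {\rm(c)} holds.
\end{lemm}

\begin{proof}
An elliptic fibration has at most 12 rational fibre components by (E4). Let $|F|$ be quasi-elliptic. If $H.F\leq d$, then $\Gamma$ contains the general fibre. Otherwise $\Gamma$ consists of irreducible half-pencils and components of reducible fibres. There are at most $16$ of the latter, because $R$ has rank at most $8$. Now apply (E2) and (E3).
\end{proof}

Suppose that $\Gamma$ consists of $(-2)$-curves. Call a fibre \emph{complete} if all its components belong to $\Gamma$. Let $f$ be the number of complete fibres, $b$ the number of multisections in $\Gamma$, and $r$ the rank of the sublattice of $E_8$ spanned by the fibre components in $\Gamma$. Then
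\begin{equation}\label{eq:count}
\#\Gamma=b+f+r,\qquad r\leq8 .
\end{equation}

The \emph{contribution} of a fibre to a class $x\in E^\perp$ is the squared length of the projection of $x$ to the span of its components. If $R$ has rank $8$, the contributions add up to $-x^2$. For a fibre of type $\tilde A_{n-1}$ with cyclically ordered components $\Theta_i$, the usual coordinates on $A_{n-1}$ give the contribution
\begin{equation}\label{eq:contr}
\sum u_i^2-\frac1n\Big(\sum u_i\Big)^2,\qquad\text{where } u_i-u_{i-1}=x.\Theta_i\quad(i\in\ZZ/n).
\end{equation}

We refer to configurations $\tilde A_1$ and $\tilde A_2$ as \emph{double edges} and \emph{triangles}. A \emph{hole} is a configuration $\tilde A_{n-1}$ of length $n\geq4$, and a \emph{square} is a hole of length $4$. Each of these is identified with the sum of its curves. A hole is \emph{even} if it has even intersection number with every curve of $\Gamma$. A divisor of Kodaira type with some odd intersection number is a half-pencil, by (E2).

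\section{Divisors of Kodaira type}

By Lemma \ref{lem:vertical} we may assume, until the end of Section \ref{s:proof}, that
\begin{equation}\label{eq:assume}
\begin{gathered}
H^2>7d^2,\qquad \#\Gamma\geq13,\\
\text{every genus one fibration has a multisection in }\Gamma.
\end{gathered}
\end{equation}
This is the \emph{hyperbolic case}. Let $D\neq0$ be an effective $\QQ$-divisor supported on $\Gamma$, and let $\wt(D)$ be the sum of its coefficients. The Hodge index theorem gives
\begin{equation}\label{eq:hodge}
H^2\cdot D^2\leq(H.D)^2\leq d^2\,\wt(D)^2,\qquad\text{hence}\qquad 7D^2<\wt(D)^2 .
\end{equation}

\begin{lemm}\label{lem:small}
The set $\Gamma$ is finite and consists of $(-2)$-curves with pairwise intersection numbers at most $2$. A double edge or triangle $F$ in $\Gamma$ satisfies $F.B\leq1$ for all $B\in\Gamma$, and it is a half-pencil.
\end{lemm}

\begin{proof}
We exhibit divisors violating \eqref{eq:hodge}. If $C\in\Gamma$ has $C^2>0$, take $D=C$. If $C^2=0$, take $D=2C+B$ for a multisection $B\in\Gamma$; this has weight $3$ and $D^2\geq2$. If $C.C'\geq3$, take $D=C+C'$. Finiteness follows, as there are only finitely many $(-2)$-classes of bounded degree.

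Suppose that $F.B\geq2$. For a double edge, take $D=F+B$. For a triangle, choose components $C,C'$ meeting $B$, with $C=C'$ only if $B.C=2$. Then $D=3F+3B+C+C'$ has weight $14$ and $D^2\geq28$. Hence $F.B\leq1$ in both cases, with equality for some $B$ by \eqref{eq:assume}.
\end{proof}

In particular, no edge of $\Gamma$ lies in two triangles.

\section{Hyperbolic case -- preparations}

The next lemma does not involve the polarization. The root lattice in its proof comes from Nikulin's root invariant \cite{Nik}. A \emph{claw} is a vertex together with three pairwise non-adjacent neighbours.

\begin{lemm}\label{lem:claw}
Assume that the K3 cover $\pi\colon X\to Y$ is smooth. Let $G$ be a finite connected graph of $(-2)$-curves with pairwise intersection numbers at most $1$. If $G$ contains a half-pencil $E$ of type $\IK_3$, then $G$ has no claw, and every hole of $G$ has even intersection number with every curve of $G$.
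\end{lemm}

\begin{proof}
Each $C\in G$ splits into disjoint curves $C^\pm$. Put $\delta_C=C^+-C^-$. These classes are orthogonal to $\pi^*\Num(Y)$, so the form $(x,y)=-\frac12x.y$ is positive definite on the lattice $K$ that they span. We have
\[
(\delta_C,\delta_C)=2,\qquad(\delta_C,\delta_{C'})=\pm\, C.C'\quad(C\neq C').
\]
Thus $K$ is an irreducible root lattice. The divisor $\pi^*E$ is a fibre of type $\IK_6$ of an elliptic fibration on $X$ (cf.\ \cite[\S2.2]{Martin}). Hence the roots $\delta_1,\delta_2,\delta_3$ of the components of $E$ are independent, and they span a lattice $K_0\cong A_3$.

Suppose that $K$ is not of type $A$. Then $K_0$ lies in a sublattice $D_4\subset K$. For $K=D_n$ this is clear in coordinates, and in $E_n$ all subsystems $A_3$ are conjugate. Choose coordinates with $K_0=D_3\subset D_4\subset\ZZ^4$, and let $\delta=(0,0,1,1)$. This root is neither in $K_0$ nor orthogonal to it. The vector $s=\delta_1+\delta_2+\delta_3$ pairs evenly with $K_0$. So its coordinates are even, and $(\delta,s)$ is even.

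Write $\delta=\sum n_C\delta_C$ and put $x=\sum n_CC$. Then
\[
\pi^*x+\delta\in2\NS(X),\qquad x.E\equiv0\bmod2,\qquad x^2\equiv2\bmod4 .
\]
Every vector of $E_8$ of norm $2$ modulo $4$ is congruent to a root modulo $2E_8$. After changing $x$ by an element of $2\Num(Y)$, we may therefore assume that $x.E=0$ and $x^2=-2$.

The class $y=\frac12(\pi^*x+\delta)\in\NS(X)$ has $y^2=-2$ and $y.\pi^*E=0$. By Riemann--Roch and Zariski's lemma, it is an integral combination of the components of a single fibre, up to multiples of the fibre class. That fibre is $\pi^*E$, since $y.\delta_i\neq0$ for some $i$. If $\iota$ is the covering involution, it follows that $\delta=y-\iota^*y\in K_0$, a contradiction.

So $K\cong A_n$, and each $\delta_C$ has the form $e_i-e_j$. This presents $G$ as the line graph of a simple graph with edges $\{i,j\}$. In particular $G$ has no claw. A hole of $G$ comes from a cycle of that graph and gives a relation $\sum\pm\delta_C=0$, which proves the parity statement.
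\end{proof}

\section{Hyperbolic case with at most 2 bisections}

\begin{lemm}\label{lem:two}
The graph $\Gamma$ contains no double edge and no even square.
\end{lemm}

\begin{proof}
Otherwise let $E$ be the double edge, or one half of the square. It has weight $2$ and integral intersection numbers with $\Gamma$. Apply \eqref{eq:hodge} to
\[
E+B_1,\qquad 2E+B_1+B_2,\qquad 3E+B_1+B_2+B_3,
\]
where the $B_i\in\Gamma$ are distinct multisections of the fibration defined by $E$. We find in turn that $B_i.E=1$, that the $B_i$ are disjoint, and that $b\leq2$.

By \eqref{eq:count} we have $f\geq3$, so some complete fibre has rank at most $2$. Lemma \ref{lem:small} shows that $E$ is the class of a half-pencil, so the $B_i$ are bisections. By the same lemma and (E2), at most two complete fibres have rank at most $2$. Hence either $f=4$ and the ranks are $3,3,1,1$, or $f=3$ and $b=2$. In both cases $r=8$. By \eqref{eq:list}, $R$ is one of
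\[
A_5+A_2+A_1,\quad 2A_3+2A_1,\quad D_4+4A_1,\quad D_6+2A_1 .
\]
No $B_i$ lies on a double edge of $\Gamma$. Indeed, each complete fibre would contain a multisection for that double edge, whereas we have just seen that a double edge has at most two. Finally, if $b=2$, the contributions to $B_1-B_2$ add up to $4$.

\smallskip
\emph{Case $R=A_5+A_2+A_1$ or $2A_3+2A_1$.}
The fibration is elliptic, as it has a fibre $\IK_6$ or $\IK_4$. By (E4), some complete fibre of rank at most $2$ is multiplicative. It is a half-pencil, so the K3 cover is smooth.

Let $B\in\Gamma$ be a bisection. Its neighbours in $\Gamma$ are pairwise disjoint. Otherwise $B$ would lie on a triangle, and adding neighbours of $B$ from two other complete fibres would contradict Lemma \ref{lem:claw}. Five neighbours would give two divisors of type $\IK_0^*$ with intersection number $2$. This is impossible, since both are divisible by $2$ by (E3).

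On the other hand, $B$ has two neighbours in each complete simple fibre and one in each complete half-pencil. So there are exactly one complete simple fibre and two complete half-pencils, and $B$ has no further neighbours. The divisor of type $\IK_0^*$ centred at $B$ has even intersection numbers, which forces both half-pencils to be of type $\IK_2$. Thus $R=2A_3+2A_1$ and $b=2$. Each $B_i$ meets two opposite components of the complete $\IK_4$, and misses the three components of the other $\IK_4$ that lie in $\Gamma$. By \eqref{eq:contr}, the contributions to $B_1-B_2$ add up to at most $1+\frac12+\frac12<4$.

\smallskip
\emph{Case $R=D_4+4A_1$.}
By (E4) the fibration is quasi-elliptic, so $Y$ has no multiplicative half-pencil. Here $b=2$, and the complete fibres are a simple $\IK_0^*$ and two half-pencils. If $B_i$ met two simple components of the $\IK_0^*$, we would get a square meeting a third simple component once. This is impossible, so both $B_i$ meet the central component. The contributions add up to at most $4\cdot\frac12<4$.

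\smallskip
\emph{Case $R=D_6+2A_1$.}
Here $b=2$, and the complete fibres are a simple $\IK_2^*$ and two half-pencils $C_1+C_1'$ and $C_2+C_2'$. Let $B_1$ meet $C_1$ and $C_2$. If $B_2$ does so too, then
\begin{equation}\label{eq:seven}
D=2(B_1+B_2)+3(C_1+C_2)+2(C_1'+C_2')
\end{equation}
has weight $14$ and square $28$, contrary to \eqref{eq:hodge}. Hence the $\IK_2^*$ contributes $3$ or $\frac72$ to $B_1-B_2$.

In the usual coordinates on $D_6$, a bisection determines a point $u\in\QQ^6$ such that its intersection numbers with the components of the $\IK_2^*$ are
\[
2-u_1-u_2,\ u_1-u_2;\qquad u_2-u_3,\ u_3-u_4,\ u_4-u_5;\qquad u_5-u_6,\ u_5+u_6 .
\]
The contribution to $B_1-B_2$ is the squared distance between the two points. All seven numbers are $0$ or $1$, so the possible points are
\[
P_j=(\underbrace{1,\dots,1}_{j},0,\dots,0)\quad(1\leq j\leq5),\qquad
\big(1\pm\tfrac12,\tfrac12,\tfrac12,\tfrac12,\tfrac12,\pm\tfrac12\big).
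\]
The required distance occurs only for $\{P_1,P_4\}$ and the symmetric pair $\{P_2,P_5\}$.

Let $\Theta_1,\Theta_2,\Theta_3$ be the chain of double components. We may thus assume that $B_1$ meets the two simple components at $\Theta_1$, and that $B_2$ meets $\Theta_3$. The square through $B_1$ and $\Theta_1$ meets $\Theta_2$ once. The divisor of type $\IK_0^*$ centred at $\Theta_3$ meets $\Theta_1$ once. So $Y$ has both a multiplicative and an additive half-pencil, contradicting (E3).
\end{proof}

\begin{cor}\label{cor:f}
Every genus one fibration has $f\leq2$ and $b\geq3$. If $b=3$, then $f=2$ and $r=8$. A negative semi-definite subgraph of $\Gamma$ has at most $10$ vertices.
\end{cor}

\begin{proof}
Complete fibres now have rank at least $2$, and simple ones have rank at least $4$. Three of them would give $R=2A_2+A_4$ or $2A_2+D_4$, neither of which appears in \eqref{eq:list}. The claims on $b$ follow from \eqref{eq:count}. A negative semi-definite subgraph is either definite, with at most $9$ vertices, or it lies in the fibres of a fibration and has at most $f+r\leq10$ vertices.
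\end{proof}

\section{Hyperbolic case -- reduction}

We now know that $\Gamma$ is a simple graph.

\begin{lemm}\label{lem:triangle}
The graph $\Gamma$ contains a triangle.
\end{lemm}

\begin{proof}
Assume not. Let $A$ be the adjacency matrix of 13 vertices of $\Gamma$, with eigenvalues $\rho=\lambda_1\geq\dots\geq\lambda_{13}\geq-\rho$. By (E1), the Gram matrix $A-2I$ has at most nine negative eigenvalues, so $\lambda_4\geq2$. We have $\tr A=\tr A^3=0$. With $m=\tr A^2$, it follows that
\begin{align*}
(\rho+1)m+\tfrac{13}4\rho&=\sum_i(\lambda_i+\rho)(\lambda_i+\tfrac12)^2\\
&\geq2\rho(\rho+\tfrac12)^2+3(2+\rho)\cdot\tfrac{25}4 .
\end{align*}
Equivalently,
\[
m\geq2\rho^2+16+\frac{43}{2(\rho+1)}.
\]
The valencies $v_i$ satisfy $\sum v_i=m$ and $\sum v_i^2\leq13\rho^2$. As they are integers, $(v_i-3)(v_i-4)\geq0$, and so $7m\leq13\rho^2+156$. Together these inequalities give
\[
\rho^2+\frac{301}{2(\rho+1)}\leq44 .
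\]
But $\rho^2\geq7(\rho+1)-\frac{77}4$. By the inequality of arithmetic and geometric means, the left-hand side is at least $2\sqrt{2107/2}-\frac{77}4>64-\frac{77}4>44$.
\end{proof}

\begin{lemm}\label{lem:even}
Every hole of $\Gamma$ is even. In particular, $\Gamma$ has no square.
\end{lemm}

\begin{proof}
If the K3 cover is not smooth, then holes are simple fibres by (E3). Otherwise let $\Gamma_0$ be the connected component of a triangle. It contains a multisection of the triangle, so it supports a divisor of positive square. The other components are then negative definite and have no holes. By Lemma \ref{lem:small}, we can apply Lemma \ref{lem:claw} to $\Gamma_0$. The last claim follows from Lemma \ref{lem:two}.
\end{proof}

\begin{lemm}\label{lem:hole}
The graph $\Gamma$ contains a hole.
\end{lemm}

\begin{proof}
Assume not. Since no edge lies in two triangles, every cycle of $\Gamma$ is then a triangle. Let $\Gamma_0$ be as in the previous proof. For $v\in\Gamma_0$, the graph $\Gamma\setminus\{v\}$ is not negative semi-definite, by Corollary \ref{cor:f}. By the Hodge index theorem, exactly one of its components fails to be negative definite. Call it $U_v$, and choose $v$ with $\#U_v$ minimal.

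Let $Q$ consist of $v$ and its neighbours in $U_v$. Any two of these neighbours lie on a cycle through $v$, so they are adjacent. Hence $\#Q\leq3$. Then $\Gamma\setminus Q$ has at least 10 vertices, so it has a component $W$ that is not negative definite. We have $W\subsetneq U_v$, and $W$ is not adjacent to $v$. It is adjacent to exactly one vertex $v'\in Q$, since two would give a cycle of length at least $4$ through $v$. Thus $W$ is a component of $\Gamma\setminus\{v'\}$, that is, $W=U_{v'}$. This contradicts the choice of $v$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{s:proof}

Let $Z=z_0+\dots+z_{n-1}$ be a shortest hole of $\Gamma$, so that $5\leq n\leq9$. We work with the fibration that it defines. An \emph{ear} is a curve of $\Gamma$ outside $Z$ that meets exactly two vertices of $Z$, these being adjacent. The \emph{distance} of two ears is the cyclic distance of the corresponding edges. Write $\bar x$ for the projection of $x\in E_8$ to the orthogonal complement of the $z_i$.

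\begin{lemm}\label{lem:ears}
The multisections in $\Gamma$ are pairwise disjoint ears on distinct edges. Two ears $B,B'$ at distance $j$ satisfy
\begin{equation}\label{eq:res}
\|\overline{B-B'}\|^2=6-\frac{4j(n-j)}n .
\end{equation}
\end{lemm}

\begin{proof}
A multisection $B$ meets an even number of vertices of $Z$, and these cut $Z$ into arcs. Two consecutive arcs cannot both have length $1$, since no edge lies in two triangles. So if $B$ is not an ear, two arcs have length at least $2$. Each forms a hole with $B$, and hence has length at least $n-2$. This is impossible for $n\geq5$.

By Lemma \ref{lem:small}, ears lie on distinct edges, and ears at distance $1$ are disjoint. Adjacent ears at distance $j\geq2$ would give a hole of length $j+2<n$. Hence $(B-B')^2=-4$. By \eqref{eq:contr} with $u=(1,2,\dots,2,1,0,\dots,0)$, the contribution of $Z$ to $B-B'$ is
\begin{equation}\label{eq:ear}
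4j-2-4j^2/n .
\end{equation}
Subtracting this from $4$ gives \eqref{eq:res}.
\end{proof}

\begin{lemm}\label{lem:six}
If $n\geq6$, then $\Gamma$ consists of $\cT$ and an isolated vertex $\Theta$.
\end{lemm}

\begin{proof}
No two ears have distance $j\geq3$. For $n\geq7$, \eqref{eq:res} would be negative. For $n=6$ it would vanish. A third ear, which exists as $b\geq3$, would then have distances $1$ and $2$ from the two ears, and \eqref{eq:res} would give $\frac83=\frac23$.

Put one ear at position $0$. There is at most one more in each of the sets $\{1,-2\}$ and $\{-1,2\}$, so $b=3$. By Corollary \ref{cor:f} and \eqref{eq:list} we get $R=A_5+A_2+A_1$. Thus $n=6$, and $\Gamma$ consists of $Z$, three ears, a triangle and one component $\Theta$ of the last reducible fibre.

The triangle contributes $0$ or $\frac23$ to a difference of ears, and the last fibre contributes $0$ or $\frac12$. By \eqref{eq:res} the sum is $\frac83$ for $j=1$ and $\frac23$ for $j=2$. So the ears have mutual distance $2$ and meet different vertices of the triangle, and $\Theta$ meets all of them or none. If $\Theta$ met them, there would be a hole of length $5$.
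\end{proof}

\begin{lemm}\label{lem:five}
If $n=5$, then $\Gamma$ is an induced subgraph of $\cL$.
\end{lemm}

\begin{proof}
Denote the ear on $z_{2i}z_{2i+1}$, if there is one, by $B_i$. By \eqref{eq:res},
\begin{equation}\label{eq:five}
\|\overline{B_i-B_{i'}}\|^2=\begin{cases}6/5&\text{if } i-i'=\pm1,\\ 14/5&\text{if } i-i'=\pm2.\end{cases}
\end{equation}
Let $\cV$ be the set of fibre components in $\Gamma$ outside $Z$, so that $\#\cV\geq8-b$.

If $b=3$, then $R=2A_4$ and $\cV$ is a pentagon, by Corollary \ref{cor:f} and \eqref{eq:list}. By Lemma \ref{lem:ears}, the $B_i$ are ears of this pentagon too. Comparing \eqref{eq:ear} with \eqref{eq:five}, we see that their distances on it equal the distances of their indices in $\ZZ/5$. So $\cV$ can be labelled as in \eqref{eq:L}.

Let $b\in\{4,5\}$. We may assume that the ears are $B_0,\dots,B_{b-1}$. The orthogonal complement of the $z_i$ in $E_8$ is $A_4$. Its dual is spanned by vectors $\epsilon_a$ ($a\in\ZZ/5$) with $\langle\epsilon_a,\epsilon_{a'}\rangle=\delta_{aa'}-\frac15$, and its vectors of norm $\frac65$ are the $\pm(\epsilon_a+\epsilon_{a'})$ with $a\neq a'$. Put $y_i=\overline{B_{i-1}-B_i}$ for $1\leq i<b$. By \eqref{eq:five} these vectors have norm $\frac65$. Consecutive ones have product $\frac15$, and the other products are $-\frac45$. After an isometry of $A_4$ we therefore have $y_i=\epsilon_i+\epsilon_{i+1}$.

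A curve $C\in\cV$ is a root $\epsilon_a-\epsilon_{a'}$, and $B_i.C-B_{i-1}.C=\langle y_i,C\rangle$. Up to adding a constant, the vector $(B_0.C,\dots,B_{b-1}.C)$ thus equals $w_a-w_{a'}$, where
\begin{gather*}
w_0=(0,0,0,0,1),\quad w_1=(0,1,1,1,1),\quad w_2=(0,1,2,2,2),\\
w_3=(0,0,1,2,2),\quad w_4=(0,0,0,1,2),
\end{gather*}
and the last entry is omitted if $b=4$. Each $B_i.C$ is $0$ or $1$. Moreover $C$ cannot meet both $B_i$ and $B_{i+2}$, as this would give a square. These conditions allow the roots $\alpha_i=\epsilon_i-\epsilon_{i+1}$, where $\alpha_i$ meets exactly those of $B_{i-1},B_i$ that are present. For $b=5$ they allow nothing else. For $b=4$ they allow three more roots:
\[
-\alpha_3\ \text{(meeting $B_0,B_1$)},\quad \epsilon_1-\epsilon_4\ \text{(meeting $B_1,B_2$)},\quad -\alpha_1\ \text{(meeting $B_2,B_3$)}.
\]

Two curves of $\cV$ have product $0$ or $-1$ in $A_4$. They cannot meet the same two ears, by Lemmas \ref{lem:small} and \ref{lem:even}. Hence each of the three extra roots excludes all of $\alpha_1,\alpha_2,\alpha_3$. In addition, $-\alpha_1$ excludes $\alpha_0$, and $-\alpha_3$ excludes $\alpha_4$. An extra root would therefore force $\#\cV\leq3<8-b$. So $\cV$ consists of some of the $\alpha_i$, and we obtain \eqref{eq:L} with $C_i=\alpha_i$.
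\end{proof}

For smooth K3 covers, the next lemma is implicit in \cite[\S7]{RS}. Our argument covers all cases.

\begin{lemm}\label{lem:VII}
In the situation of Lemma \ref{lem:six}, $Y$ is of type {\rm VII}.
\end{lemm}

\begin{proof}
We first show that an isotropic class $x$ that pairs evenly with $\Gamma$ lies in $2\Num(Y)$. The graph $\cT$ contains a chain $A_8$, which has odd determinant. Its orthogonal complement in $\Num(Y)/2\Num(Y)$ is a symplectic plane containing $x$ and $\Theta\neq0$. As $x.\Theta$ is even, $x$ is congruent to $0$ or $\Theta$. The latter is impossible because $x^2\not\equiv\Theta^2\bmod4$.

In particular, the three octagons $Z_1,Z_2,Z_3$ of $\cT$ are simple fibres. The $(-2)$-classes $V_j=\frac12Z_j-\Theta$ are pairwise orthogonal. The class $V_j$ has intersection number $1$ with the four curves of $\cT$ off $Z_j$, and $0$ with the others. So the $V_j$ complete $\cT$ to $\cL$. The fibre of $|Z_j|$ through $\Theta$ has rank $1$, and its second component has class $V_j$ or $Z_j-\Theta=2V_j+\Theta$.

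Take a pentagon $V_j+M$ in $\cL$, where $M$ is a chain of four curves in $\cT$. By the first paragraph, $V_j+M\equiv2N$ for a divisor $N$ with $N^2=0$. It has positive intersection with the nef divisor $\Sigma=\sum_{C\in\cT}C$, so it is effective by Riemann--Roch. By \cite[Theorem 2.3.3]{CDL}, $N$ is linearly equivalent to a non-zero nef isotropic divisor plus an effective one. Hence $h^0(2N)\geq2$. Since $\mathcal O_M(2N)$ is trivial, the class $2N-M\equiv V_j$ is effective. Then $2V_j+\Theta$ cannot be the class of a $(-2)$-curve, so $V_j$ is one.

Let $E_1,\dots,E_4$ be the triangles of $\cT$. Each $E_i$ is disjoint from a hexagon of $\cT$, so the fibre of $|2E_i|$ through $\Theta$ has rank $1$. Its second component has class $E_i-\Theta$ or $2E_i-\Theta$. The first is impossible, as $(E_i-\Theta).V_j=-1$. The curves of $\cT$, the $V_j$, the curve $\Theta$ and the four curves $2E_i-\Theta$ now form the graph of type VII.
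\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
It only remains to bound $H^2$ in the situations of Lemmas \ref{lem:six} and \ref{lem:five}. In the first, $\Sigma^2=12$ and $\Sigma.\Theta=0$. The Hodge index theorem gives
\[
H^2\leq\frac{(H.\Sigma)^2}{12}-\frac{(H.\Theta)^2}2<12d^2 .
\]
Since $H^2$ is even, this yields (a).

In the second, $\Gamma$ misses at most two vertices of $\cL$. Suppose first that they lie on a pentagon. By symmetry we may take it to be that of the $C_i$, and we put $D=2\sum z_i+\sum B_i$. Otherwise two vertices are missing and they belong to one triple. Let $v$ be its third member, and put
\[
D=3v+2\sum_{\operatorname{dist}(v,C)=1}C+\frac12\sum_{\operatorname{dist}(v,C)=2}C .
\]
In both cases $D$ is supported on $\Gamma$, has weight $15$, and has intersection number $2$ with each of its components. So $D^2=30$, and \eqref{eq:hodge} gives $H^2\leq\frac{15}2d^2$. This is (b).
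\end{proof}

Corollary \ref{cor} follows, using the results on type VII recalled in Section \ref{s:setup}.

\section{Enriques surfaces with 13 or 15 rational curves of small degree}

We prove parts (i), (ii) and (iv) of Proposition \ref{prop}. In (i) and (ii) it is enough to find an ample $H$ for which $\Gamma$ contains the stated number of curves and spans $\Num(Y)\otimes\QQ$. Theorem \ref{thm} then gives the exact value of $S_d$. Moreover $H$ is very ample by (E5). Indeed, suppose that a half-pencil $E$ has $H.E\leq2\leq d$, and choose $B\in\Gamma$ with $B.E>0$. The Hodge index theorem for $2E+B$ gives $H^2\leq\frac92d^2$, which is false.

\subsection{Type VII}
We take the divisor of \cite[Proposition 11.1]{RS}. In the notation of Lemma \ref{lem:VII}, it is $H=d\Sigma-\Theta$. Its square is $12d^2-2$, and its degrees on the curves of $\cT$, on $\Theta$, on $V_j$ and on $2E_i-\Theta$ are $d$, $2$, $4d-2$ and $6d-2$. These are all the $(-2)$-curves, so $H$ is ample. This proves (i).

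\subsection{Base change construction}
We use Kond\=o's construction \cite{Kondo}; see also \cite{HS}, and \cite[\S2.2]{Martin} for arbitrary $p$. Let $X$ be the K3 surface obtained from a rational elliptic surface by a separable quadratic base change $\PP^1\to\PP^1$, branched only at smooth or multiplicative fibres. Let $\sigma$ be the deck transformation. Let $P$ be a section with $\sigma(P)=-P$ that is disjoint from the zero section $O$ and from the identity components of the singular ramified fibres. Then $\sigma$ followed by translation by $P$ is a free involution $\iota$. The quotient is an Enriques surface, on which $O\cup P$ maps to a smooth rational bisection.

\subsection{The configuration $\cL$}
In every characteristic, the rational elliptic surface
\[
y^2+(1-t)xy-ty=x^3-tx^2
\]
has fibres $\IK_5$ at $t=0,\infty$ and the $5$-torsion section $Q=(0,0)$. For general $\lambda\in k$, the equation
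\[
\eta^2+(\lambda-1-\lambda t)\eta=\lambda^2(\lambda-1)t
\]
defines a separable double cover of the $t$-line by the $\eta$-line, branched only at smooth fibres. The section $P=(\lambda t,\eta t)$ of the base change satisfies $\sigma(P)=-P$ and is disjoint from $O$. We obtain an Enriques surface $Y$ with two simple fibres $\IK_5$ and a bisection $B$.

At these fibres, $P$ and $Q$ pass through the node of the Weierstrass model. The index of the component that they meet is, up to sign, the vanishing order of $\psi=2y+(1-t)x-t$ at $t=0$, and of $\psi/t^3$ at $t=\infty$ \cite[\S5]{Sil}. For $P$ we have $\psi=t(2\eta+\lambda-1-\lambda t)$, and all these orders are $1$. So $B$ is an ear of both pentagons. For $Q$ the orders are $1$ and $2$.

Translation by $Q$ commutes with $\iota$. It therefore acts on $Y$, rotating the two pentagons by $\pm1$ and $\pm2$ steps. By \eqref{eq:ear}, any two of the five translates of $B$ satisfy $-(B'-B'')^2=\frac65+\frac{14}5=4$, so they are disjoint. Thus $Y$ contains the configuration $\cL$. (It then also contains a chain $A_9$; Enriques surfaces with such a chain are studied in \cite{Sch}.)

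For even $d$, put $H=\frac d2\sum_{C\in\cL}C$. All 15 curves have degree $d$, and $H^2=\frac{15}2d^2$. The curves span $\Num(Y)\otimes\QQ$, so every other curve meets one of them, and $H$ is ample. This proves (ii).

\subsection{The constant 7}
Let $p\neq2$. The surface $y^2=x(x-1)(x-t)$ has fibres $\IK_2$ at $t=0,1$ and $\IK_2^*$ at $\infty$. Apply the construction with branch points $0,1$ and $P=(t,0)$. The quotient has a simple fibre $\IK_2^*$ and two half-pencils $\IK_2$. The four sections of order at most $2$ map to disjoint bisections $B_1,B_2$, which together meet each simple component of the $\IK_2^*$ once.

In each ramified fibre $\IK_4$ of $X$, these sections meet only the identity component and the opposite one, and $\iota$ interchanges these two. So $B_1$ and $B_2$ meet the same component of each half-pencil. The divisor $D$ of \eqref{eq:seven} is then nef, with $D^2=28$. It has degree at most $2$ on $B_1$, $B_2$ and the eleven fibre components.

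Fix a very ample divisor $H_0$, and let $c$ be its largest degree on these 13 curves. Put $H=mD+H_0$ and $d=2m+c$. Then $H$ is very ample by (E5), $S_d\geq13$, and $H^2/d^2\to7$ as $m\to\infty$. Since $p\neq2$ and $\Gamma$ contains a double edge, none of (a)--(c) holds. This proves (iv).

\section{Enriques surfaces with 17 or 18 rational curves of fixed degree}

Let $p=2$. Take a general member of the classical or the supersingular family of quasi-elliptic Enriques surfaces in \cite[Theorem 1.1]{KS}. In the notation of \cite{KS}, its fibration $|2E|$ has eight fibres of type $\III$, at the zeroes of $(a_1^2t+a_0^2t^2)a_1^4+a_2^4$. The multiple fibres lie over $t=0,\infty$, resp.\ $t=0$. So the eight fibres are simple, and the half-pencils are irreducible cuspidal curves.

The curve of cusps $B$ is a smooth rational bisection. It passes through the singular point of each fibre $\III$, and hence meets both components once. For $d\geq3$ and $m\geq5d$, put
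\[
H=mE+dB,\qquad H^2=2d(m-d)>7d^2 .
\]
The sixteen components and the half-pencils have degree $d$, the remaining fibres have degree $2d$, and $H.B=m-2d$. Every other curve has degree at least $m$. Thus $H$ is very ample by (E5), and $S_d=18$, resp.\ $17$. This proves Proposition \ref{prop} (iii). \qed

\end{document}
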